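# Time-optimal entanglement of matter qubits in two opposing parabolic mirrors without postselection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast two distant nodes can be brought into a Bell state when their only connection is a lossy link fed by single emitters. For transmissivity $\eta$, flight time $\tau$, one photon per time $t_0$ and $m$ memory qubits per node, the shortest time at fixed small infidelity is $(\tau+t_0/\eta)[1+1/(m\eta)]$, up to constant factors. The lower bound covers every protocol that does not need a stable optical phase between pulses. For $\eta\tau\ge t_0$ it covers all two-node protocols, including heralded ones. For fixed $m$, the optimum is reached by two $^{171}$Yb$^+$ ions in opposing parabolic mirrors, driven by a periodic pulse sequence with no measurement. The success probability $4\eta/27$ of the original proposal for this setup is thereby replaced by one that tends exponentially to unity for every $\eta>0$.

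## I. Introduction

A quantum network must supply its nodes with entangled pairs although the photons connecting them are often lost. Trautmann *et al.* [1] proposed a free-space link with one $^{171}$Yb$^+$ ion at the focus of each of two opposing parabolic mirrors. Spontaneous emission, absorption and a second decay produce a Bell state with probability $4\eta/27$, where $\eta$ is the efficiency of the link. Measurements on both ions and classical communication identify the successful runs.

Matched absorption [2,3] or shaped pulses [4] can raise the prefactor to one for suitable emitters, but the factor $\eta$ remains. It is usually overcome by repeating heralded attempts [5,6], which requires detectors and a reliable classical channel. Jones *et al.* [7] computed the rates of several such protocols with finite memory and flight time.

Dissipative schemes need no measurement, but loss degrades the states they produce [8,9]. The recent Floquet scheme of Yao and Clerk [10] stabilizes a Bell state with an error linear in the loss when the loss is small. Vollbrecht, Muschik and Cirac [11] showed that distillation can be run dissipatively, using extra qubits and, for strongly mixed states, fast classical channels. As for limits, the rate–loss bounds [12,13] require of order $1/\eta$ channel uses per pair, but they allow unlimited memory and free classical communication.

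Here we find the optimal time for the situation of two isolated ions, where memory is small and every message must cross the same lossy link as single photons. We prove that of order $1/\eta^2$ photon transmissions must then be scheduled, whatever the local operations. We also give a measurement-free sequence for the setup of Ref. [1] that meets this bound and the flight-time bound together. Its logic is that of classical automatic repeat request [14]. The lower bounds build on squashed entanglement [15] and its monogamy [16].

Section II describes the sequence, and Sec. III sets up its analysis and the class of competing protocols. The results are in Sec. IV, practical requirements in Sec. V and conclusions in Sec. VI. The appendices contain the derivations.

## II. Remote entanglement without postselection

We label the $6^2S_{1/2}$ states $|F,m_F\rangle$ as

$$
|r\rangle=|0,0\rangle,\qquad |w\rangle=|1,0\rangle,\qquad |\pm\rangle=|1,\pm1\rangle, \tag{2.1}
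$$

and the $6^2P_{1/2},F=1$ states as $|e_0\rangle$ and $|e_\pm\rangle$. Each excited state has total decay rate $\gamma$, divided equally among three channels:

$$
e_0\to +,\,-,\,r,\qquad\qquad e_\pm\to \pm,\,w,\,r. \tag{2.2}
$$

Photons from decays to $|r\rangle$ are 12.6 GHz higher in frequency than the others. We call them blue and the others red. As in Ref. [1], the target is

$$
|\Psi\rangle=\big(|+\rangle|-\rangle-|-\rangle|+\rangle\big)/\sqrt2 . \tag{2.3}
$$

We add three elements to the setup:

- A passive filter in the link removes blue light.
- Each mirror has a shutter operated by a clock.
- At ion 2, laser pulses can exchange $|\pm\rangle$ with two metastable states that do not couple to the other fields (shelving).

To *fire* an ion is to drive $r\to e_0$ with $\pi$-polarized light while its shutter is open. The other shutter opens a time $\tau$ later. An ion in $|r\rangle$ then emits at most one red photon, and an ion in $|\pm\rangle$ emits nothing.

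The ions start in $|r\rangle|w\rangle$, and the following cycle is repeated a preset number of times.

1. Ion 1 is fired, and its light scatters from ion 2.
2. The shelving exchange is applied to ion 2.
3. Ion 2 is optically pumped to $|r\rangle$ and fired, $K$ times in succession.
4. Ion 2 is pumped to $|r\rangle$ and flipped to $|w\rangle$. The shelving exchange is then undone.

All pulses are applied in every cycle, but their effect depends on the outcome of step 1. If that step fails, ion 2 is not shelved. It sends up to $K$ photons back, which can pump ion 1 to $|r\rangle$ for a new attempt. If step 1 succeeds, ion 2 is shelved and stays dark. Ion 1 is then never reset and never emits again. Success is thus signalled by the absence of light, and loss cannot corrupt that signal.

The shutters stop the light scattered by a receiving ion from reaching the sender. Each firing occupies a slot of length $t_0\le\tau$, with the shutter open during the second half. We lengthen $t_0$, by less than a factor of two, so that $2\tau/t_0$ is a half-integer. Every echo then meets a closed shutter. A cycle lasts

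$$
t_c=2\tau+(K+1)t_0+t_{\rm loc}, \tag{2.4}
$$

where $t_{\rm loc}$, a fixed multiple of $t_0$, covers steps 2 and 4.

## III. Theoretical analysis

### A. Exchange of one photon

We keep the approximations that give $4\eta/27$ in Ref. [1]. These are the dipole and rotating-wave approximations, hyperfine splittings much larger than $\gamma$, negligible Zeeman shifts, and decay only through the channels (2.2). The link, mirrors included, transmits both helicities with the same amplitude $\sqrt\eta\,e^{i\varphi}$ and does not mix polarizations. The phase $\varphi$ may change arbitrarily between slots. We take the local operations as ideal, and decay and pumping as complete within their allotted times. Section V treats deviations.

Appendix A establishes two facts.

(i) Firing ion 1 in the state $|r\rangle|w\rangle$ leaves the ions in exactly $|\Psi\rangle$ with a probability $p$ proportional to $\eta$. Otherwise ion 2 is in the span of $|w\rangle$ and $|r\rangle$. A short $\pi$ pulse gives $p=4\eta/27$. A constant Rabi frequency $\Omega$, applied until emission is complete, gives

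$$
p=\frac{4\eta}{9}\,\frac{1}{1+\Omega^2/(2\gamma^2)} . \tag{3.1}
$$

The limit $\Omega\to0$ is the narrow-band absorption of Refs. [2,3].

(ii) Let ion 1 be in any state on the span of $|r\rangle$ and $|\pm\rangle$, with population $z$ in $|r\rangle$. Firing ion 2 from $|r\rangle$ keeps ion 1 in that span and changes $z$ to $z+(1-z)p/2$.

### B. General protocols

We compare the sequence with all protocols of the following kind.

There are two nodes and no intermediate station. Initially they share only classical randomness. They exchange pulses according to a fixed timetable during a time $T$. Pulse $j$ holds at most $\nu_j$ photons, in any finite number of modes. It suffers pure loss with transmissivity $\eta$ and arrives after a time $\tau>0$.

At each departure or arrival, the node may apply any quantum operation to its memory and the pulse, including measurements and feedforward. Between these events it keeps at most $m\ge1$ qubits and any amount of classical data. The limited brightness of a single emitter is expressed by

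$$
N\equiv\sum_j\nu_j\le 2T/t_0 , \tag{3.2}
$$

where both directions are counted, whether or not the pulses are filled.

There is no other communication. At time $T$ each node outputs a qubit. The infidelity $\varepsilon$ of this pair with respect to $|\Psi\rangle$ is evaluated without postselection. We call a protocol *phase insensitive* if it achieves infidelity at most $\varepsilon$ whatever optical phase the link adds to each pulse.

The sequence of Sec. II is phase insensitive. Each ion uses at most six long-lived states, so $m=3$ suffices.

## IV. Results

We first solve the ion dynamics. By (ii), the $K$ firings that follow a failure leave ion 1 in $|r\rangle$ with probability at least

$$
q=1-(1-p/2)^K . \tag{4.1}
$$

Step 4 returns ion 2 to $|w\rangle$ in this case. The state $|\Psi\rangle$ is unchanged by a cycle, since neither ion emits. By (i) and induction, the state after $n$ cycles is

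$$
\varrho_n=(1-u_n)\,|\Psi\rangle\langle\Psi|+u_n\,\chi_n\otimes|w\rangle\langle w|, \tag{4.2}
$$

where $\langle r|\chi_n|r\rangle\ge q$. The weights obey $u_1=1-p$ and $u_{n+1}=u_n(1-p\langle r|\chi_n|r\rangle)$. The infidelity therefore satisfies

$$
\boxed{\;u_n\le(1-p)(1-pq)^{n-1}\;} \tag{4.3}
$$

and tends to zero for every $\eta>0$, with no run discarded.

The choice $K=\lceil2/p\rceil$ gives $q\ge1-1/e$. Then $n=\lceil\ln(1/\varepsilon)/(pq)\rceil$ cycles reach infidelity $\varepsilon$, and they take

$$
T=O\!\left[\Big(\frac{\tau}{\eta}+\frac{t_0}{\eta^2}\Big)\ln\frac1\varepsilon\right]. \tag{4.4}
$$

Neither term in the parentheses can be avoided. Let $\varepsilon\le0.1$, let $h$ be the binary entropy, and define

$$
k=\lfloor1/\eta\rfloor,\qquad \kappa=1-h(\varepsilon)-\varepsilon\log_2 3>\tfrac13 . \tag{4.5}
$$

Appendix B shows that every protocol with infidelity at most $\varepsilon$ obeys

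$$
\kappa\le\frac mk\Big(1+\frac T\tau\Big). \tag{4.6}
$$

This holds even with stable phases, without the limit (3.2), and with an added lossless classical channel of delay $\tau$. Appendix C shows that every phase-insensitive protocol of Sec. III B also obeys

$$
\boxed{\;\kappa\le\frac{2m}{k}\,(2+\eta N)\;}\qquad\text{and}\qquad \eta N\ge1-2\varepsilon . \tag{4.7}
$$

To combine the bounds, note that $1/k\le2\eta$. Also $T\ge\tau$, since otherwise the output is separable. Equation (4.6) then gives $\tau/(m\eta)\le12T$.

The second inequality in (4.7) gives $\eta N\ge0.8$, so that $t_0/\eta\le2.5T$ and $2+\eta N\le3.5\eta N$. The first inequality now yields

$$
N\ge\frac1{42\,m\eta^2}, \tag{4.8}
$$

and hence $t_0/(m\eta^2)\le84T$. Adding the four inequalities for $T$ proves the lower half of our main result. The shortest duration of a phase-insensitive protocol satisfies

$$
\boxed{\;\frac{T_*}{100}\le T_{\min}\le C\,T_*\ln\frac1\varepsilon,\qquad T_*=\Big(\tau+\frac{t_0}{\eta}\Big)\Big(1+\frac1{m\eta}\Big)\;} \tag{4.9}
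$$

with an absolute constant $C$. For fixed $m\ge3$ the two ions attain the upper half, by Eq. (4.4). Appendix D proves it for all parameters.

There are two regimes. If $\eta\tau\ge t_0$, Eq. (4.6) and $T\ge\tau$ already give $T\ge T_*/26$. At fixed $m$ and $\varepsilon$, detectors, classical communication and phase stabilization can then improve on the ion sequence by a constant factor only. If $\eta\tau\ll t_0$, the optimum for fixed $m$ is of order $t_0/\eta^2$, whereas heralded repetition takes a time of order $(\tau+t_0)/\eta$. This gap is the cost of having no classical channel.

## V. Experimental feasibility

### A. Imperfections

Finite mirror coverage, absorption, filter loss and beam broadening enter only through $\eta$, provided they respect the symmetry assumed in Sec. III A. They slow the convergence but leave the limit $|\Psi\rangle$ unchanged. Aberrations that mix polarizations do cause errors. So do Zeeman shifts, off-resonant scattering, decay to $D_{3/2}$ and imperfect shelving.

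Suppose one real cycle differs from the ideal one by at most $\delta$ in trace distance on every input. Contractivity of the trace distance and the triangle inequality give

$$
\varepsilon\le u_n+n\delta . \tag{5.1}
$$

Such errors can accumulate over the cycles, which is a disadvantage relative to heralding. Coherent transfer of a $^{171}$Yb$^+$ clock qubit to $^2F_{7/2}$ and back has been demonstrated with sub-microsecond pulses and an error of 0.65% [17]. For Eq. (5.1) to guarantee percent-level infidelity over a hundred cycles, $\delta$ must be about $10^{-4}$, well below that figure.

### B. Preparation time

Reference [1] estimates a mirror efficiency of 0.47 and a factor 0.78 per ion for thermal motion. Allowing some filter and shutter loss, we take $\eta=0.25$. With $\Omega=\gamma/2$ and $K=20$, Eqs. (3.1) and (4.1) give $p\approx0.099$ and $q\approx0.64$. Equation (4.3) then gives $u_n\le2\times10^{-3}$ for $n=96$.

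For $\tau\approx10\,\mu$s, $t_0\approx1\,\mu$s and $t_{\rm loc}\approx9\,\mu$s, the sequence lasts about 5 ms. This estimate omits recooling and the errors above. At the rate of 54 pairs per second expected in Ref. [1], the same delivery probability takes 115 ms. At the highest repetition rate considered there, it takes about 40 ms.

## VI. Concluding remarks

The photons that a receiving ion sends back through the mirrors can replace both the postselection and the classical channel of Ref. [1]. The resulting preparation is asymptotically deterministic at any loss. Its duration has the optimal dependence on loss, distance and emission rate, and Eq. (4.9) also fixes how much a larger memory can help.

The optimality holds up to constant factors and at fixed infidelity. We have not determined the best dependence on $\varepsilon$. It also remains open whether phase coherence across many pulses can beat the $\eta^{-2}$ law when $\eta\tau\ll t_0$.

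## Appendix A: Determination of the transfer probabilities

During a firing, each blue decay returns the ion to $|r\rangle$, and the first red decay ends the emission. We trace out the blue photons in the basis of their emission times. The part of the state with a red photon is then a mixture of the states

$$
\big(|+\rangle|f,\sigma_-\rangle-|-\rangle|f,\sigma_+\rangle\big)/\sqrt2 . \tag{A1}
$$

The envelope $f$ is common to both terms because both come from $|e_0\rangle$. Any truncation by the shutters also affects them equally.

Since echoes are blocked, only the direct photon path of Ref. [1] contributes. On an allowed transition, the excited amplitude of the receiving ion obeys, in retarded time and up to a Clebsch–Gordan sign,

$$
\dot b=-\tfrac\gamma2\,b+\sqrt{\eta\gamma/3}\;e^{i\varphi}f .
$$

The photon emitted into either of the other two decay channels has amplitude $\sqrt{\gamma/3}\,b=\sqrt\eta\,e^{i\varphi}g$, where

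$$
g(t)=\frac\gamma3\int_{-\infty}^t e^{-\gamma(t-t')/2}f(t')\,dt' . \tag{A2}
$$

**Forward direction.** Ion 2 reaches the qubit space only through $w\to e_\pm\to\pm$, by absorbing a $\sigma_\pm$ photon and emitting a red $\pi$ photon. The product of Clebsch–Gordan coefficients,

$$
\langle1,0;1,\pm1|1,\pm1\rangle\,\langle1,\pm1;1,0|1,\pm1\rangle=-\tfrac12 ,
$$

is the same for both signs. This component of the final state is therefore $\sqrt\eta\,|\Psi\rangle|g,\pi\rangle$, up to a global phase. No other component contains a red $\pi$ photon, so tracing out the field leaves no cross terms. This proves (i), with $p=\eta\,\overline{\|g\|^2}$. The bar denotes the weighted sum over the mixture (A1).

After a $\pi$ pulse, $f=\sqrt\gamma\,e^{-\gamma t/2}$ occurs with weight $2/3$. Then $\|g\|^2=2/9$ and $p=4\eta/27$.

Under constant driving the total weight is one, and every $f$ is a time translate of one normalized envelope. Up to a phase, its Laplace transform is $\sqrt\gamma\,(\Omega/2)/(s^2+\gamma s/2+\Omega^2/4)$. Thus $\tilde g=b_0/(s^3+a_2s^2+a_1s+a_0)$, with

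$$
b_0=\frac{\gamma^{3/2}\Omega}{6},\quad a_2=\gamma,\quad a_1=\frac{\gamma^2+\Omega^2}{4},\quad a_0=\frac{\gamma\Omega^2}{8}.
$$

Parseval's identity gives

$$
\|g\|^2=\frac{b_0^2\,a_2}{2a_0(a_1a_2-a_0)}=\frac89\,\frac{\gamma^2}{2\gamma^2+\Omega^2},
$$

which is Eq. (3.1).

**Backward direction.** Red light does not couple to $|r\rangle$, and blue light is filtered out. A $\sigma_\mp$ photon drives $\pm\to e_0$ and does not couple to $|\mp\rangle$. Since $|e_0\rangle$ cannot decay to $|w\rangle$, ion 1 stays in the span of $|r\rangle$ and $|\pm\rangle$.

Let ion 1 have amplitudes $c_\pm$ on $|\pm\rangle$. The two paths $\pm\to e_0\to r$ have probabilities $|c_\pm|^2p/2$. They do not interfere with each other, because (A1) attaches orthogonal states of ion 2 to them. They do not interfere with the initial $|r\rangle$ amplitude either, because they leave a blue photon emitted by ion 1. The population of $|r\rangle$ therefore grows by $(|c_+|^2+|c_-|^2)p/2$. Linearity extends this to mixed states and proves (ii).

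## Appendix B: The flight-time bound

Entropies $S$ are in bits, and $I(A{:}B|E)$ is the conditional mutual information. We use its chain rule, its nonnegativity, its monotonicity under channels on $A$ or $B$, and the bound $I(A{:}B|E)\le2\log_2\dim A$.

We follow the quantity

$$
\Phi=I(\mathcal A{:}\mathcal B|E),
$$

where $\mathcal A$ and $\mathcal B$ are the holdings of the two nodes and $E$ is a bookkeeping system. Initially $E$ holds the shared randomness, so $\Phi=0$. Local operations cannot increase $\Phi$.

**Final value.** For the output qubits $A$ and $B$, weak monotonicity gives $S(A|E)\ge-S(A|B)$, and strong subadditivity gives $S(A|BE)\le S(A|B)$. Hence

$$
\Phi\ge I(A{:}B|E)\ge-2S(A|B)\ge2\kappa . \tag{B1}
$$

For the last step, average the output over rotations $U\otimes U$. By concavity this cannot lower $S(A|B)$. The result is a Werner state of the same infidelity $\varepsilon'\le\varepsilon$, for which $-S(A|B)=1-h(\varepsilon')-\varepsilon'\log_23\ge\kappa$.

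**One transmission.** Let a local channel map $\mathcal A$ to $\mathcal A'XQ_1\cdots Q_k$, where $X$ is the node's entire classical record. Give $Q_i$ to the other node. Give $Q_{<i}=Q_1\cdots Q_{i-1}$ and a copy of $X$ to $E$. Copies of $X$ at either node are then irrelevant to $\Phi$, whose new value is

$$
\Phi'=I(\mathcal A'{:}Q_i|EXQ_{<i})+I(\mathcal A'{:}\mathcal B|EXQ_{\le i}).
$$

The second term is at most $I(\mathcal A'XQ_{\le i}{:}\mathcal B|E)\le\Phi$. Therefore

$$
\Phi'-\Phi\le I(\mathcal A'{:}Q_i|EXQ_{<i}). \tag{B2}
$$

**Staggered intervals.** For $j=0,1,\dots$, let step $j$ consist of everything one node does during $[(j-1)\tau,(j+1)\tau)$. We take node 2 for even $j$ and node 1 for odd $j$. Everything sent in step $j$ arrives during step $j+1$, so the steps can be executed one after another. At the end of a step the active node has used up its input. Thus $\mathcal A'$ is just its $m$-qubit memory $M$. Classical messages are part of $X$.

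Split the light emitted in a step into $k$ beams $Q_1,\dots,Q_k$, each carrying a fraction $\eta$, and discard the remainder. Any one beam reproduces the output of the link. The chain rule gives

$$
\sum_{i=1}^k I(M{:}Q_i|EXQ_{<i})=I(M{:}Q_1\cdots Q_k|EX)\le2m .
$$

For some choice of $i$, the step therefore raises $\Phi$ by at most $2m/k$. Only steps with $j\tau\le T$ deliver anything by time $T$, and there are at most $1+T/\tau$ of them. Together with (B1), this proves Eq. (4.6).

## Appendix C: The photon-number bound

Between two successful receptions a node acts without any input. We show that such an interval adds only $O(m\eta)$ to $\Phi$ on average, however long it is. The intervals are random, and those of the two nodes overlap, so the averaging needs some care.

**1. Reduction to erasures.** A phase-insensitive protocol keeps its fidelity when each pulse receives an independent uniform phase. This removes coherence between different photon numbers in each pulse.

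A pulse with $\ell$ photons is a symmetric state of $\ell$ particles, and a beam splitter acts on each particle separately. Tracing out the lost beam gives

$$
\varrho\mapsto\bigoplus_{a=0}^{\ell}\binom{\ell}{a}\eta^a(1-\eta)^{\ell-a}\,\mathrm{Tr}_{\ell-a}\,\varrho , \tag{C1}
$$

where $\mathrm{Tr}_{\ell-a}$ removes $\ell-a$ particles.

The same map results from the following procedure. The sender places the $\ell$ particles in the first $\ell$ of $\nu_j$ distinguishable *carriers* and leaves the others blank. Each carrier arrives independently with probability $\eta$, whatever its content. The receiver keeps the nonblank carriers and forgets their positions. We may thus assume that $N$ carriers are sent through independent erasure channels.

With probability $(1-\eta)^N\ge1-\eta N$, none arrives. The output is then separable and has fidelity at most $1/2$. Hence $\varepsilon\ge(1-\eta N)/2$, which is the second inequality in (4.7).

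**2. Labels.** Draw $i$ uniformly from $\{1,\dots,k\}$. Independently give each carrier a label, equal to each of $1,\dots,k$ with probability $\eta$ and to $0$ otherwise. Let a carrier arrive exactly when its label is $i$. For each $i$ this reproduces the erasure statistics, so the arrival pattern is independent of $i$. We fix $i$ and all labels until part 5.

**3. Segments.** A *reception* is the arrival of a pulse with at least one surviving carrier, blank or not. The receptions at a node cut its history into *segments*. The mean number of segments at both nodes together is at most $2+\eta N$. Within a segment, the node applies a fixed channel that maps its initial memory to its final memory and the emitted carriers.

We execute the segments of both nodes in the order of their starting times. For each segment, the node first processes the reception that opens it, if there is one. It then runs the whole segment at once. Carriers labelled $i$ go into an inbox of the other node, where they wait until needed. Carriers labelled $1,\dots,i-1$ go to $E$, along with a copy of the classical record. The rest are discarded.

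This order is consistent, because every carrier used in a reception was emitted in a segment that began earlier. The output is therefore unchanged. We count each inbox among the holdings of its node, so processing a reception is local and cannot increase $\Phi$.

**4. Increase in one segment.** Let $J$ be the active node's inbox, $M$ its final quantum memory and $Q_l$ the emitted carriers labelled $l$. By (B2) and the chain rule, the increase of $\Phi$ is at most

$$
I(MJ{:}Q_i|EXQ_{<i})\le I(MJE{:}Q_i|XQ_{<i}).
$$

The system $JE$ may be large and depends on $i$, so we eliminate it. For each value of the classical record at the start of the segment, purify the initial quantum memory with an $m$-qubit system $R$. Every extension of a state is obtained from its purification by a channel. Hence $JE$ is obtained from $R$ by a channel controlled by that record, which is part of $X$. The segment does not act on $JE$ or $R$. By monotonicity, the increase is at most

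$$
\Delta_i=I(MR{:}Q_i|XQ_{<i}). \tag{C2}
$$

For a given segment, initial memory state and set of labels, the chain rule gives

$$
\sum_{i=1}^k\Delta_i=I(MR{:}Q_1\cdots Q_k|X)\le4m . \tag{C3}
$$

**5. Averaging.** Fix a node and two possible endpoints of a segment. Let $\mathcal S$ be the set of carriers that the node emits between them. Condition on the arrival pattern of all carriers outside $\mathcal S$.

This pattern decides whether the interval is a segment, since that depends only on carriers sent *to* the node. It also fixes the state of the node's quantum and classical memory at the first endpoint, since the carriers in $\mathcal S$ have not yet been emitted.

Under this conditioning, $i$ is still uniform and independent of the labels in $\mathcal S$. By (C3), the mean contribution of the interval is at most $4m/k$ if it is a segment, and zero otherwise. Summing over all intervals of both nodes gives

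$$
\langle\Phi_{\rm final}\rangle\le\frac{4m}{k}\,(2+\eta N). \tag{C4}
$$

The inequality $\Phi_{\rm final}\ge-2S(A|B)$ holds for each $i$ and each set of labels. The actual output is the average over these choices. Concavity of $S(A|B)$ and the last step of (B1) therefore give $\langle\Phi_{\rm final}\rangle\ge2\kappa$. This proves the first inequality in (4.7).

## Appendix D: Nodes with larger memories

We adapt the multiplexed sender–receiver protocol described in Ref. [7] to a lossy return path. Local measurements are allowed here, as in Sec. III B. Set $K=\lceil1/\eta\rceil$ and $\mu=\min(m,K)$.

Node 1 starts with a "ready" flag set. In each cycle, if the flag is set, it clears the flag and sends $\mu$ photons, each in the state $|\Psi\rangle$ with one memory qubit. Node 2 stores the first photon it ever receives. In every cycle it then returns $K$ photons, each of whose modes encodes either the index of the stored photon or "none". Node 1 sets its flag only when it receives "none", so it never discards the partner of a stored photon. At the end it outputs the qubit whose index it has received, or an arbitrary qubit if it has received no index.

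A cycle lasts at most $2\tau+4t_0/\eta$. At least one reply arrives with probability at least $1-1/e$. A fresh batch leads to storage with probability

$$
1-(1-\eta)^\mu\ge(1-1/e)\min(1,m\eta).
$$

Since $(1-1/e)^2>1/3$, the probability that nothing is stored after $n$ cycles is at most $\exp[-n\min(1,m\eta)/3]$. Another $n$ cycles fail to deliver the index with probability at most $e^{-n}$. Running $2n$ cycles with

$$
n=\left\lceil\frac{3\ln(2/\varepsilon)}{\min(1,m\eta)}\right\rceil
$$

gives infidelity at most $\varepsilon$. This proves the upper bound in Eq. (4.9).
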